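\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Signed Positive Semidefinite Matrix Completion without Odd-$K_4$ Minors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tanigawa's theorem on signed positive semidefinite matrix completion: on an odd-$K_4$ minor free signed graph, a nondegenerate instance that satisfies the odd cycle inequalities is feasible, and strict complementarity holds with a dual solution supported on the strictly tight edges.
Feasibility is reduced by convexity to 3-connected graphs, where an edge contraction argument leads to a completion of rank at most two.
Strict complementarity then follows from feasibility by a single perturbation.
No decomposition theorem for signed graphs is used, and the dual solution is explicit.
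\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph with edge weights $c\in[-1,1]^E$.
In the {\em positive semidefinite (PSD) matrix completion problem} one looks for a PSD matrix $X$ with unit diagonal whose entries on the edges are prescribed by $c$.
The triangle inequality on the sphere imposes linear inequalities on $\arccos(c)$ along the cycles of $G$.
These suffice when $G$ is a cycle~\cite{bjt}, and Laurent~\cite{l97} proved that they suffice exactly when $G$ has no $K_4$ minor.

Tanigawa~\cite{t16} studied the {\em signed} problem ${\rm P}(G,\Sigma,c)$, in which a set $\Sigma\subseteq E$ is given and the constraints are
\[
X[i,j]\geq c(e)\quad (e=ij\in E\setminus\Sigma),\qquad X[i,j]\leq c(e)\quad (e=ij\in \Sigma).
\]
His main theorem (Theorem~\ref{thm:main} below) concerns signed graphs with no odd-$K_4$ minor.
It says that the inequalities for the odd cycles guarantee feasibility, and that the maximum rank of a completion is certified by one dual solution supported on tight cycles.
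The theorem is used in~\cite{t17} to bound the singularity degree of completion problems.

The proof in~\cite{t16}, the only one we know of, starts from a decomposition theorem of Lov\'asz and Schrijver (see \cite[Theorem~3.2.5]{g90}).
It analyzes the pieces with no odd-$K_3^2$ minor by means of a hypergraph of tight cycles, odd ladders and path reductions, and then carries primal and dual solutions through the decomposition.
We replace this by three short steps.
\begin{enumerate}
\item A 3-connected odd-$K_4$ minor free signed graph has a {\em winding function}, that is, an integer lift of its signs whose sum around each cycle is $0$ or $\pm1$. Shortest paths turn it into a completion on the unit circle.
\item Convexity of the feasible set handles separations of order two, and feasibility follows for all odd-$K_4$ minor free signed graphs.
\item Let $\Omega$ be a sum of dual matrices, one for each tight cycle, and let $\Pi$ be the projection onto $\ker\Omega$. Subtracting $\varepsilon\Pi$ from the data preserves the cycle inequalities. Completing the new data and adding $\varepsilon \Pi$ back gives a strictly complementary solution.
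\end{enumerate}
Thus the inductions never involve tight cycles, ranks or dual solutions.
The outside results we need are textbook ones: basic facts on 2- and 3-connected graphs, shortest path potentials, and Wirtinger's inequality.

Several ingredients have a history.
Winding functions are the signed form of Gerards' orientations of discrepancy one~\cite{g94}; see~\cite{bcfm} for recent related work on gain graphs.
Their existence in the first step is not a new statement.
It can be derived from the Lov\'asz--Schrijver decomposition and Gerards' orientation theorem, which rests on Tutte's characterization of regular matroids.
We prove it directly, by an induction modeled on Thomassen's proof of Kuratowski's theorem~\cite{th81} and a uniqueness lemma analogous to Camion's for totally unimodular signings.
The passage from orientations to potentials goes back to Minty~\cite{m62}, and the resulting map to the circle is a continuous analogue of Gerards' homomorphisms into odd cycles~\cite{g88}.

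Fixing the entry on a 2-cut and summing dual solutions over tight cycles both occur in~\cite{t16}.
The matrix that we attach to a cycle is the antiperiodic version of one studied by Izmestiev~\cite{i15}.
The third step is a primal counterpart of the known fact that, for unsigned cycle-completable graphs, PSD stresses are generated by those on cliques and cycles (see~\cite[Section~3]{st26}).

Section~\ref{sec:pre} fixes notation and collects elementary facts.
Section~\ref{sec:main} states the main theorem together with the signed version of Laurent's theorem, and Section~\ref{sec:proof} carries out the three steps.

\section{Preliminaries}
\label{sec:pre}
Graphs are finite and loopless.
Parallel edges are allowed, and two of them form a cycle.
We write $e=ij$ when $e$ has ends $i$ and $j$.
A {\em signed graph} is a graph $G=(V,E)$ with a set $\Sigma\subseteq E$ of {\em odd} edges; the other edges are {\em even}.
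Put $\sigma(e)=-1$ for odd edges and $\sigma(e)=1$ for even edges.
Subgraphs inherit signs and weights, and we often suppress $\Sigma$.

\subsection{SDP formulation}
A {\em solution} of ${\rm P}(G,\Sigma,c)$ is a real symmetric matrix $X$ indexed by $V$ such that
\[
X\succeq 0,\qquad X[i,i]=1\quad(i\in V),\qquad \sigma(e)X[i,j]\geq\sigma(e)c(e)\quad(e=ij\in E).
\]
The solutions form a compact convex set.
Each has the form ${\rm Gram}(p)=(p(i)\cdot p(j))_{i,j\in V}$ for some unit vectors $p(i)$.
We denote by ${\cal E}(G,\Sigma)$ the set of all $c\in[-1,1]^E$ that admit a solution.

For $\omega\in\mathbb{R}^{V\cup E}$ let $\Omega$ be the symmetric matrix with
\[
x^{\top}\Omega x=\sum_{i\in V}\omega(i)x_i^2+\sum_{e=ij\in E}\omega(e)x_ix_j .
\]
We call $\omega$ a {\em dual solution} if $\Omega\succeq0$ and $\sigma(e)\omega(e)\leq 0$ for all $e\in E$.
Its {\em value} is $\sum_i\omega(i)+\sum_e\omega(e)c(e)$, and it is {\em supported on} $F\subseteq E$ if it vanishes on $E\setminus F$.
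If $\omega$ is a dual solution of value zero, then every solution $X$ satisfies
\[
0\leq{\rm Tr}(X\Omega)=\sum_{e=ij\in E}\omega(e)\,(X[i,j]-c(e))\leq 0,
\]
because each summand is nonpositive.
Hence the trace and all summands vanish, which is the {\em complementarity condition}.
In particular $X\Omega=0$, and so
\begin{equation}
\label{eq:rank}
\rank X\leq \dim\ker\Omega .
\end{equation}
{\em Strict complementarity} means that, in addition, equality holds in (\ref{eq:rank}).

\begin{lemma}
\label{lem:glue}
Let $G=G_1\cup G_2$.
If ${\rm P}(G_1,\Sigma,c)$ and ${\rm P}(G_2,\Sigma,c)$ have solutions whose principal submatrices on $V(G_1)\cap V(G_2)$ coincide, then ${\rm P}(G,\Sigma,c)$ is feasible.
\end{lemma}
\begin{proof}
Write the solutions as ${\rm Gram}(p_1)$ and ${\rm Gram}(p_2)$ with vectors in the same space.
After an orthogonal transformation of $p_2$, the two maps agree on the common vertices.
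Take the Gram matrix of their union.
\end{proof}

\subsection{Signed graphs and connectivity}
A path or cycle is {\em odd} or {\em even} according to the parity of its number of odd edges.
{\em Resigning} on $S\subseteq V$ reverses the signs of the edges between $S$ and $V\setminus S$; this preserves the parity of every cycle.
A signed graph is {\em bipartite} if it has no odd cycle, or equivalently if some resigning makes all edges even.
{\em Minors} are obtained by resigning, deleting edges or vertices, and contracting even edges.
The {\em odd-$K_4$} is $K_4$ with all edges odd.

A path whose inner vertices have degree two can be contracted to one edge of the same parity, after resigning on inner vertices.
Also, a signed $K_4$ with four odd triangles can be resigned to the odd-$K_4$: make the three edges at one vertex odd.
Consequently, a subdivision of $K_4$ in which the four subdivided triangles are odd has an odd-$K_4$ minor.

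A graph is {\em 2-connected} if it is connected, contains a cycle and has no cut vertex.
Such a graph can be built from any of its cycles by successively adding {\em ears}, that is, paths that meet the current graph exactly in their two ends.
All intermediate graphs are then 2-connected (see~\cite[Chapter~3]{d}).

\begin{lemma}
\label{lem:parity}
In a 2-connected non-bipartite signed graph, any two distinct vertices are joined by an even path and by an odd path.
\end{lemma}
\begin{proof}
By Menger's theorem the two vertices are linked to an odd cycle by disjoint, possibly trivial, paths.
Join these paths by either arc of the cycle.
\end{proof}

A graph is {\em 3-connected} if it has at least four vertices and stays connected when any two or fewer vertices are deleted.

\begin{theorem}[Tutte; see {\cite[Section~3.2]{d}}]
\label{thm:tutte}
Every simple 3-connected graph with at least five vertices has an edge $e$ such that $G/e$ is 3-connected.
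\end{theorem}

\subsection{Edge lengths and the metric polytope}
The {\em signed metric polytope} ${\rm MET}(G,\Sigma)$ consists of the $x\in[0,1]^E$ such that
\[
\sum_{e\in E(C)\setminus\Sigma}x(e)+\sum_{e\in E(C)\cap\Sigma}(1-x(e))\geq 1
\]
for each odd cycle $C$.
Define the {\em length} of an edge by
\[
\ell(e)=\arccos(\sigma(e)c(e))\in[0,\pi],
\]
and the length of a path or cycle as the sum over its edges.
The condition $\arccos(c)/\pi\in{\rm MET}(G,\Sigma)$ then reads
\begin{equation}
\label{eq:met}
\ell(C)\geq\pi\quad\text{for every odd cycle } C.
\end{equation}
The constraint on ${\rm Gram}(p)$ given by $e=ij$ says that the angle between $p(i)$ and $\sigma(e)p(j)$ is at most $\ell(e)$.

\begin{lemma}
\label{lem:necessary}
If ${\rm P}(G,\Sigma,c)$ is feasible, then (\ref{eq:met}) holds.
\end{lemma}
\begin{proof}
Let ${\rm Gram}(p)$ be a solution and let $C=v_0e_1v_1\cdots e_kv_k$, with $v_k=v_0$, be an odd cycle.
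The points $\sigma(e_1)\cdots\sigma(e_j)p(v_j)$, $0\leq j\leq k$, lead from $p(v_0)$ to $-p(v_0)$, and the $j$-th step has angle at most $\ell(e_j)$.
The spherical triangle inequality gives $\ell(C)\geq\pi$.
\end{proof}

\section{Characterizing ${\cal E}(G,\Sigma)$}
\label{sec:main}
Following~\cite{t16}, we call $c$ {\em nondegenerate} if $c(e)\neq\sigma(e)$ for all $e$, that is, if all lengths are positive.
An odd cycle $C$ is {\em tight} if $\ell(C)=\pi$.
An edge is {\em strictly tight} if it lies on a tight odd cycle with at least three edges.

\begin{theorem}[{\cite[Theorem~3.1]{t16}}]
\label{thm:main}
Suppose that $(G,\Sigma)$ has no odd-$K_4$ minor, that $c$ is nondegenerate, and that $\arccos(c)/\pi\in{\rm MET}(G,\Sigma)$.
Then ${\rm P}(G,\Sigma,c)$ is feasible.
Moreover, some dual solution supported on the strictly tight edges satisfies strict complementarity with a solution of maximum rank.
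\end{theorem}

In~\cite{t16} the next theorem is deduced from Theorem~\ref{thm:main}.
Here the order is reversed: its main implication is Lemma~\ref{lem:feasible}, which is proved first.

\begin{theorem}[{\cite[Theorem~3.2]{t16}}]
\label{thm:projection}
The sets $\arccos({\cal E}(G,\Sigma))/\pi$ and ${\rm MET}(G,\Sigma)$ coincide if and only if $(G,\Sigma)$ has no odd-$K_4$ minor.
\end{theorem}
\begin{proof}
The ``if'' part is given by Lemmas~\ref{lem:necessary} and~\ref{lem:feasible}.
For the converse we use the example of~\cite{l97,t16}.
Resigning on $S$ with the lengths kept fixed affects neither (\ref{eq:met}) nor feasibility, since we can negate $p$ on $S$.
So we may assume that $G$ contains four disjoint trees of even edges, each two of them joined by an odd edge.
Give length $0$ to the tree edges, $\pi/3$ to the six joining edges, and $\pi$ to all others.
An odd cycle contains an edge of length $\pi$ or at least three joining edges, so (\ref{eq:met}) holds.
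In a solution ${\rm Gram}(p)$, the map $p$ would be constant on each tree, and its four values would have pairwise inner products at most $-1/2$.
Their sum would have squared norm at most $4-6<0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Subsections~\ref{subsec:winding} and~\ref{subsec:feasible} establish feasibility.
Subsection~\ref{subsec:cycle} gives the dual solution of one tight cycle, and Subsection~\ref{subsec:perturb} completes the proof.

\subsection{Winding functions}
\label{subsec:winding}
Consider functions $a$ that assign an integer to each of the two directions $\vec e$ of each edge $e$, and that change sign when the direction is reversed.
For a path or cycle $W$ traversed in a given direction, $a(W)$ is the sum of $a$ along $W$.
We call $a$ a {\em winding function} if
\[
(-1)^{a(\vec e)}=\sigma(e)\ \text{ for every edge } e,\qquad |a(C)|\leq1\ \text{ for every cycle } C.
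\]
Thus $a(C)=0$ on even cycles and $a(C)=\pm1$ on odd cycles.

For $\phi:V\to\mathbb{Z}$ put $d\phi(\vec e)=\phi(j)-\phi(i)$ when $\vec e$ goes from $i$ to $j$.
These are exactly the functions that sum to zero around every cycle.
Adding $d\phi$ to a winding function gives a winding function of the graph resigned on $\{i:\phi(i)\text{ is odd}\}$.
Hence existence is invariant under resigning.

A winding function exists if all odd edges meet one vertex $z$: take $a=1$ on the odd edges directed away from $z$, and $a=0$ on the even edges.
In particular,
\begin{equation}
\label{eq:apex}
\text{if $G-z$ is bipartite for some vertex $z$, then $G$ has a winding function.}
\end{equation}

\begin{lemma}
\label{lem:unique}
Let $a$ and $b$ be winding functions of a 2-connected signed graph.
Then $a-b$ or $a+b$ equals $d\phi$ for some $\phi:V\to2\mathbb{Z}$.
\end{lemma}
\begin{proof}
If the graph is bipartite, then $g=a-b$ sums to zero around every cycle, so $g=d\phi$ for some $\phi$.
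Otherwise take an odd cycle $Z$ and choose the sign in $g=a\pm b$ so that $g(Z)=0$.
Then $g$ has the form $d\phi$ on $Z$.
Build the graph from $Z$ by adding ears.
By Lemma~\ref{lem:parity}, each new ear closes an even cycle with some path of the current graph.
As $g$ sums to zero around this cycle, $\phi$ extends along the ear.
In both cases $g$ takes only even values, so $\phi$ does too after adding a constant.
\end{proof}

\begin{lemma}
\label{lem:winding}
Every 3-connected signed graph with no odd-$K_4$ minor has a winding function.
\end{lemma}
\begin{proof}
We use induction on $|E|$.

(Case 1) $G$ has parallel edges $e$ and $f$, both directed from $u$ to $v$, say.
By induction, $G-f$ and $G-e$ have winding functions $a$ and $b$.
If $\sigma(e)=\sigma(f)$, extend $a$ by $a(\vec f)=a(\vec e)$.
Otherwise apply Lemma~\ref{lem:unique} to the 2-connected spanning subgraph $G-e-f$.
Replacing $b$ by $\pm b+d\phi$, we may assume that $a=b$ on this subgraph, and we extend $a$ by $a(\vec f)=b(\vec f)$.
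Only the cycle $\{e,f\}$ remains to be checked.
For a $u$--$v$ path $P$ in $G-e-f$, one of the cycles $P+e$ and $P+f$ is even and the other is odd.
So one of $a(\vec e)$, $a(\vec f)$ equals $a(P)$, and the other differs from it by one.

(Case 2) $G=K_4$.
Some triangle is even, since there is no odd-$K_4$ minor.
Hence (\ref{eq:apex}) applies.

(Case 3) $G$ is simple and $|V|\geq5$.
Take an edge $e=uv$ as in Theorem~\ref{thm:tutte} and make it even by resigning.
By induction $G/e$, with its parallel edges retained, has a winding function $a$.
Put $a(\vec e)=0$.
A cycle of $G$ that contains $e$, or that misses $u$ or $v$, becomes a cycle of $G/e$, so $|a|\leq1$ on it.

Any other cycle $C$ consists of two $u$--$v$ paths $P$ and $Q$, both with inner vertices.
Since $G-\{u,v\}$ is connected, some path $R$ joins an inner vertex of $P$ to an inner vertex of $Q$ and is otherwise disjoint from $C$.
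It splits $C$ into a cycle $C_u$ missing $v$ and a cycle $C_v$ missing $u$.
With directions inherited from $C$,
\[
a(C)=a(P+e)+a(Q+e)=a(C_u)+a(C_v),
\]
and each of the four terms lies in $\{0,\pm1\}$.
If $|a(C)|\geq2$, then none of them is zero, so the four cycles are odd.
But they are the subdivided triangles of the $K_4$-subdivision $C\cup R+e$, which therefore has an odd-$K_4$ minor.
This contradiction shows that $|a(C)|\leq 1$.
\end{proof}

\subsection{Constructing a completion}
\label{subsec:feasible}
Nondegeneracy is not assumed in this subsection.

\begin{lemma}
\label{lem:circle}
If $(G,\Sigma)$ has a winding function and (\ref{eq:met}) holds, then ${\rm P}(G,\Sigma,c)$ has a solution of rank at most two.
\end{lemma}
\begin{proof}
Let $a$ be a winding function, and give each directed edge $\vec e$ the cost $\ell(e)+\pi a(\vec e)$.
Going back and forth on $e$ costs $2\ell(e)\geq0$.
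Going around a cycle $C$ costs $\ell(C)+\pi a(C)$, which is nonnegative by (\ref{eq:met}).
So no closed walk has negative cost, and we can define $\theta(i)$ as the least cost of a walk ending at $i$.
Then $\theta(j)-\theta(i)\leq\ell(e)+\pi a(\vec e)$ whenever $\vec e$ goes from $i$ to $j$.
Using both directions, we get
\[
|\theta(j)-\theta(i)-\pi a(\vec e)|\leq \ell(e)\leq\pi .
\]
The vectors $p(i)=(\cos\theta(i),\sin\theta(i))$ therefore satisfy
\[
\sigma(e)\,p(i)\cdot p(j)=\cos\big(\theta(j)-\theta(i)-\pi a(\vec e)\big)\geq\cos\ell(e)=\sigma(e)c(e). \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:feasible}
If $(G,\Sigma)$ has no odd-$K_4$ minor and (\ref{eq:met}) holds, then ${\rm P}(G,\Sigma,c)$ is feasible.
\end{lemma}
\begin{proof}
We use induction on $|V|+|E|$.
By Lemma~\ref{lem:glue} we may assume that $G$ is connected and has no cut vertex.
If $|E|\leq3$, then $G$ is a triangle or has at most two vertices, and it has a winding function by (\ref{eq:apex}).
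If $G$ is 3-connected, it has one by Lemma~\ref{lem:winding}.
In these cases Lemma~\ref{lem:circle} applies.

Otherwise $G$ is the union of edge-disjoint subgraphs $G_1$ and $G_2$ that have at least two edges each and share exactly two vertices $u,v$.
(Use a 2-vertex cut if $|V|\geq4$, and a pair of parallel edges if $|V|\leq3$.)
Adding an edge $uv$ to either subgraph gives a 2-connected graph.
Let
\[
I_k=\{X[u,v]: X\text{ is a solution of }{\rm P}(G_k,\Sigma,c)\}\qquad(k=1,2).
\]
By induction and convexity, $I_1$ and $I_2$ are nonempty closed intervals.
If they intersect, Lemma~\ref{lem:glue} finishes the proof.

Suppose instead that $\max I_2<\gamma<\min I_1$ for some $\gamma$, exchanging the indices if necessary.
Let $H_1$ be $G_1$ with a new odd edge $f_1=uv$, and let $H_2$ be $G_2$ with a new even edge $f_2=uv$.
Give both new edges the weight $\gamma$.
They demand $X[u,v]\leq\gamma$ and $X[u,v]\geq\gamma$, respectively, so the problems on $H_1$ and $H_2$ are both infeasible.

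Neither $H_k$ is bipartite, since a bipartite instance is feasible by (\ref{eq:apex}) and Lemma~\ref{lem:circle}.
By Lemma~\ref{lem:parity}, $H_1$ has an even $u$--$v$ path and $H_2$ has an odd one.
Because of their parities, these paths lie in $G_1$ and $G_2$.
Contracting them to single edges shows that $H_2$ and $H_1$ are minors of $G$.
Both have fewer edges than $G$, so by induction each $H_k$ has an odd cycle $C_k$ with $\ell(C_k)<\pi$.
By (\ref{eq:met}), $C_k$ contains $f_k$.
Since $\ell(f_1)+\ell(f_2)=\pi$, the union of $C_1-f_1$ and $C_2-f_2$ is an odd cycle of $G$ of length less than $\pi$.
This contradicts (\ref{eq:met}).
\end{proof}

\subsection{Tight cycles}
\label{subsec:cycle}
We use Wirtinger's inequality in the following form~\cite[Theorem~258]{hlp}.
If $f$ is continuous, piecewise $C^1$ and $2\pi$-periodic with mean zero, then $\int_0^{2\pi}(f'^2-f^2)\,dt\geq0$, and equality holds only if $f$ is a {\em sinusoid} $\alpha\cos t+\beta\sin t$.

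\begin{lemma}
\label{lem:cycle}
Let $c$ be nondegenerate and let $C$ be a tight odd cycle.
There are a solution $X_C$ of ${\rm P}(C,\Sigma,c)$ and a dual solution $\omega_C$ of ${\rm P}(G,\Sigma,c)$ such that
\begin{itemize}
\item[(i)] $\omega_C$ has value zero and is supported on strictly tight edges;
\item[(ii)] for every $x\in\ker\Omega_C$, the restriction of $x$ to $V(C)$ lies in the range of $X_C$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $C=v_0e_1v_1\cdots e_kv_k$ with $v_k=v_0$, and put
\[
\ell_j=\ell(e_j)\in(0,\pi),\qquad t_j=\ell_1+\dots+\ell_j,\qquad s_j=\sigma(e_1)\cdots\sigma(e_j).
\]
Thus $(t_0,s_0)=(0,1)$ and $(t_k,s_k)=(\pi,-1)$.
The vectors $q(v_j)=s_j(\cos t_j,\sin t_j)$ are well defined, and $q(v_{j-1})\cdot q(v_j)=c(e_j)$.
So $X_C={\rm Gram}(q)$ is a solution on $C$.
Its range consists of the vectors $x$ for which $s_jx_{v_j}=f(t_j)$ holds for some sinusoid $f$ and all $j$.
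If $k=2$, then $X_C$ is nonsingular and we take $\omega_C=0$.

For $k\geq3$ define, for $1\leq j\leq k$ and with $\ell_{k+1}=\ell_1$,
\begin{equation}
\label{eq:stress}
\omega_C(e_j)=-\frac{2\sigma(e_j)}{\sin\ell_j},\qquad \omega_C(v_j)=\cot\ell_j+\cot\ell_{j+1},
\end{equation}
and let $\omega_C$ vanish outside $C$.
The signs and the support are as required.
The value is zero because $\omega_C(e_j)c(e_j)=-2\cot\ell_j$.

Given $x\in\mathbb{R}^V$, put $y_j=s_jx_{v_j}$, so that $y_k=-y_0$.
Interpolate these numbers by
\[
f(t)=\frac{y_{j-1}\sin(t_j-t)+y_j\sin(t-t_{j-1})}{\sin\ell_j}\qquad(t_{j-1}\leq t\leq t_j).
\]
Since $f''=-f$ on each piece,
\begin{align*}
\int_0^\pi(f'^2-f^2)\,dt&=\sum_{j=1}^k\big[ff'\big]_{t_{j-1}}^{t_j}\\
&=\sum_{j=1}^k\frac{(y_{j-1}^2+y_j^2)\cos\ell_j-2y_{j-1}y_j}{\sin\ell_j}=x^{\top}\Omega_Cx .
\end{align*}
The rule $f(t+\pi)=-f(t)$ extends $f$ to a continuous $2\pi$-periodic function of mean zero.
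By Wirtinger's inequality, $x^{\top}\Omega_Cx\geq0$, and equality forces $f$ to be a sinusoid.
This proves $\Omega_C\succeq0$ and (ii).
\end{proof}

\subsection{Constructing a maximum rank completion}
\label{subsec:perturb}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edge of length $\pi$ imposes no constraint, and by nondegeneracy it lies on no tight cycle.
We delete such edges, giving them dual weight zero, and so assume that $|c(e)|<1$ for all $e$.

Let $\omega=\sum_C\omega_C$, summed over all tight odd cycles.
By Lemma~\ref{lem:cycle}, this is a dual solution of value zero supported on strictly tight edges.
As the $\Omega_C$ are PSD, $\ker\Omega\subseteq\ker\Omega_C$ for each $C$.
Let $\Pi$ be the orthogonal projection onto $\ker\Omega$.
For small $\varepsilon>0$ define
\[
r_i=\sqrt{1-\varepsilon\Pi[i,i]},\qquad c'(e)=\frac{c(e)-\varepsilon\Pi[i,j]}{r_ir_j}\quad(e=ij\in E).
\]

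We claim that $c'$ satisfies (\ref{eq:met}) once $\varepsilon$ is small enough.
By continuity, $c'\in(-1,1)^E$ and the inequalities that are strict for $c$ hold for $c'$.
Now let $C$ be tight for $c$, and let $\Pi_C$ be the principal submatrix of $\Pi$ on $V(C)$.
By Lemma~\ref{lem:cycle}(ii), the columns of $\Pi_C$ lie in the range of $X_C$, on which $X_C$ is positive definite.
Hence $X_C-\varepsilon\Pi_C\succeq0$ for small $\varepsilon$.
Dividing the $(i,j)$ entry of this matrix by $r_ir_j$ gives a solution of ${\rm P}(C,\Sigma,c')$.
By Lemma~\ref{lem:necessary}, $c'$ satisfies the inequality for $C$.
There are only finitely many cycles, so the claim follows.

Lemma~\ref{lem:feasible} now provides a solution $Y$ of ${\rm P}(G,\Sigma,c')$.
With $D={\rm diag}(r_i)$, put
\[
X=DYD+\varepsilon\Pi .
\]
Then $X$ is PSD with unit diagonal, and for each edge $e=ij$,
\[
\sigma(e)X[i,j]\geq\sigma(e)\big(r_ir_jc'(e)+\varepsilon\Pi[i,j]\big)=\sigma(e)c(e).
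\]
So $X$ solves ${\rm P}(G,\Sigma,c)$.
Finally, $X\succeq\varepsilon\Pi$ gives $\rank X\geq\dim\ker\Omega$.
Since (\ref{eq:rank}) holds for all solutions, $X$ has maximum rank and $(X,\omega)$ satisfies strict complementarity.
\end{proof}

\section{Conclusion}
The proof exhibits the dual solution in closed form, as the sum of (\ref{eq:stress}) over the tight odd cycles with at least three edges.
It also shows that the excluded minor enters only through feasibility.
The argument of Subsection~\ref{subsec:perturb} gives strict complementarity for feasible nondegenerate weights on any signed graph for which (\ref{eq:met}) is sufficient for a completion.
We have not revisited the further results of~\cite{t16} on low rank completions, unique solvability and universal rigidity.
It would be interesting to know whether winding functions shorten those proofs as well.

\end{document}
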